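\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[$\lambda$-curves and Gaussian sectors]{Classification of closed $\lambda$-curves and the isoperimetric problem in Gaussian sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abresch and Langer classified the closed geodesics of the Gaussian plane. We classify its closed curves of constant weighted curvature, that is, the closed solutions of
\[
\kappa=\langle x,\nu\rangle+\lambda
\]
for every $\lambda\in\mathbb R$. We then find the shape of the Gaussian isoperimetric regions in every convex sector: they are bounded by a circular arc, a half-line, or an arc of a rounded polygon. Among sets with $k$-fold symmetry, $k\ge4$, the exterior of a disc of measure at most $1/2$ is isoperimetric exactly when it is stable. The proofs reduce the equation to a period integral, which is shown to have at most one critical point.
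\end{abstract}

\maketitle

\section{Introduction}

Half-spaces minimize the Gaussian perimeter among sets of given Gaussian measure \cite{Bor75,ST74}. The critical points of this problem are the hypersurfaces of constant weighted mean curvature \cite{MR15}, also called $\lambda$-hypersurfaces \cite{CW18}. For $\lambda=0$ they are the self-shrinkers of the mean curvature flow. When a symmetry is imposed that excludes half-spaces, other $\lambda$-hypersurfaces become candidates for the minimum.

In the plane the equation is
\begin{equation}\label{1.1}
\kappa=\langle x,\nu\rangle+\lambda ,
\end{equation}
where $\nu$ is the unit normal, $T$ is the unit tangent and $dT/ds=-\kappa\nu$. Along a solution, $\kappa e^{-|x|^2/2}$ is constant, so the curve is straight or $\kappa$ never vanishes. Reversing the orientation changes the signs of $\kappa$, $\nu$ and $\lambda$, and we orient curves so that $\kappa>0$. For every $\lambda$, the centred circle of radius
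\[
R_\lambda=\tfrac12\big(\sqrt{\lambda^2+4}-\lambda\big)
\]
is a solution. The case $\lambda=0$ is classical.

\begin{thm}[\cite{AL86}]
Let $\lambda=0$. Besides the unit circle there is, up to rotation, one closed solution with rotation index $n$ and $k$ maxima of curvature for each pair of coprime integers with $\frac12<\frac nk<\frac1{\sqrt2}$, and no other. Only the circle is embedded.
\end{thm}

For $\lambda\ge0$ the circle is still the only closed embedded solution \cite{Gua18}. Chang \cite{Cha17} discovered other embedded solutions for negative $\lambda$. They have $2$-fold symmetry when $\lambda$ is near $0$, and higher symmetry when $|\lambda|$ is large. His examples come from the limiting values of a period integral. That integral is not monotone in general, and to our knowledge the number of solutions has not been determined. Our first result gives this number.

\begin{thm}\label{Thm1.2}
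A non-circular closed embedded solution of \eqref{1.1} is convex, has $k\ge2$ maxima of curvature, and is invariant under a dihedral group of order $2k$ about the origin. Let $N_k(\lambda)$ be the number of such solutions up to rotation, and let $\lambda_k=-\frac{k^2-2}{\sqrt{k^2-1}}$.
\begin{enumerate}
\item[Case (1)] $k=2$. Then $N_2=1$ if $\lambda_2<\lambda<0$, and $N_2=0$ otherwise.
\item[Case (2)] $k=3$. There is a number $\lambda_*\in(\lambda_3,0)$ with the following properties.
\begin{enumerate}
\item[Subcase $1^\circ$] If $\lambda\le\lambda_3$ or $\lambda=\lambda_*$, then $N_3=1$.
\item[Subcase $2^\circ$] If $\lambda_3<\lambda<\lambda_*$, then $N_3=2$.
\item[Subcase $3^\circ$] If $\lambda>\lambda_*$, then $N_3=0$.
\end{enumerate}
\item[Case (3)] $k\ge4$. Then $N_k=1$ if $\lambda<\lambda_k$, and $N_k=0$ otherwise.
\end{enumerate}
\end{thm}

The immersed solutions can be counted as well. Put $\Theta_0=\Theta_0(\lambda)=\pi/\sqrt{1+R_\lambda^2}$.

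\begin{thm}\label{Thm1.3}
Let $n,k$ be coprime and $\beta=\pi n/k$. Up to rotation, the non-circular closed solutions of \eqref{1.1} with rotation index $n$ and $k$ maxima of curvature are as follows.
\begin{enumerate}
\item[Case (1)] $\lambda\ge0$. There is one if $\frac\pi2<\beta<\Theta_0$, and none otherwise.
\item[Case (2)] $-\frac83<\lambda<0$. There is one for each of the two conditions
\[
\Theta_*<\beta<\Theta_0,\qquad \Theta_*\le\beta<\tfrac\pi2
\]
that holds. Here $\Theta_*(\lambda)<\min\{\Theta_0,\frac\pi2\}$ is continuous and increases strictly from $\pi/\sqrt{10}$ to $\pi/2$.
\item[Case (3)] $\lambda\le-\frac83$. There is one if $\Theta_0<\beta<\frac\pi2$, and none otherwise.
\end{enumerate}
\end{thm}

We turn to the isoperimetric problem. Let $S_\alpha$ be the open sector of angle $\alpha\in(0,\pi)$ with vertex at the origin. Areas and lengths are weighted by $e^{-|x|^2/2}$, so $S_\alpha$ has mass $\alpha$. We minimize the perimeter inside $S_\alpha$ among sets of mass $\alpha y$. By taking complements we may assume $0<y\le\frac12$. The part of $S_\alpha$ outside the circle of radius
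\[
R=R(y)=\sqrt{2\log(1/y)}
\]
has mass $\alpha y$ and perimeter $\alpha yR$.

This problem was posed by Adams, Corwin, Davis, Lee and Visocchi \cite{ACDLV}. They showed that the minimizer is sometimes bounded by a half-line, and conjectured on numerical evidence that it is sometimes bounded by an arc of a ``rounded polygon''. By such an arc we mean a piece of a non-circular solution of \eqref{1.1} that runs from a minimum of $|x|$ to the next maximum. The angle $\alpha=\pi/2$ corresponds to origin-symmetric sets. That case was treated recently by Milman \cite{Mil26}; see also Barchiesi--Cagnetti--Julin \cite{BCJ26}. The next theorem confirms the conjecture and covers all angles $\alpha<\pi$.

\begin{thm}\label{Thm1.4}
For each $y\in(0,\frac12]$ there is an angle $\alpha_c=\alpha_c(y)$ such that the circular arc of radius $R$ is minimizing if and only if $\alpha\le\alpha_c$. Every minimizer is bounded by a single curve, as follows.
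\begin{enumerate}
\item[Case (1)] If $\alpha<\alpha_c$, it is the circular arc of radius $R$.
\item[Case (2)] If $\alpha_c<\alpha<\frac\pi2$, it is an arc of a rounded polygon with $\lambda<0$, joining the two sides orthogonally.
\item[Case (3)] If $\alpha>\alpha_c$ and $\alpha\ge\frac\pi2$, it is a half-line orthogonal to one side.
\end{enumerate}
The critical angle satisfies
\begin{equation}\label{1.2}
\min\Big\{\frac\pi4,\frac{\pi}{\sqrt{1+R^2}}\Big\}\le\alpha_c\le\frac{\pi}{\sqrt{1+R^2}} .
\end{equation}
In particular $\alpha_c=\pi/\sqrt{1+R^2}$ when $R^2\ge15$.

Furthermore, let $\Psi(d)=\int_d^\infty e^{-t^2/2}dt$, define $d>0$ by $e^{-d^2/2}=R\,\Psi(d)$, and put $\hat\alpha(y)=\sqrt{\pi/2}\,\Psi(d)/y$. Then $\hat\alpha$ is increasing in $y$. If $\hat\alpha\ge\frac\pi2$ then $\alpha_c=\hat\alpha$, and otherwise $\alpha_c<\frac\pi2$.
\end{thm}

Thus rounded polygons are minimizing for all small $y$ in every acute sector, and never in any other sector. Only half-lines occur when $\alpha>\hat\alpha(\frac12)\approx0.58\pi$. Let $\gamma$ and $P_\gamma$ denote the standard Gaussian measure and perimeter in $\mathbb R^2$.

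\begin{cor}\label{Cor1.5}
Let $k\ge4$, and let $\Omega\subset\mathbb R^2$ be invariant under rotation by $2\pi/k$. If $e^{-(k^2-1)/2}\le\gamma(\Omega)=y\le\frac12$, then
\[
P_\gamma(\Omega)\ge y\sqrt{2\log(1/y)} ,
\]
with equality only when $\Omega$ is bounded by a centred circle. For every smaller $y>0$ the inequality fails, and the least perimeter is attained by a curve from Case (3) of Theorem \ref{Thm1.2}.
\end{cor}

\begin{rem}
We have no closed formula for $\lambda_*$, nor for $\alpha_c$ when $R^2<15$ and $\hat\alpha<\frac\pi2$. In Case (2) of Theorem \ref{Thm1.4} the proof leaves at most one candidate for each $\lambda$, up to reflection. We do not claim that the minimizer of a given mass is unique there.
\end{rem}

The method comes from the work of Andrews \cite{And03} on isotropic curve flows and its extension by Li and Wan \cite{LW22} to the planar $L_p$ dual Minkowski problem; see \cite{Tao26} for the exact count in that problem. For $\lambda=0$, equation \eqref{1.1} is their case $(p,q)=(0,2)$. Following them, we encode the solutions in an integral $\Theta(\lambda,r)$, where $r$ is the ratio of the extreme values of the solution, and study its limits and its monotonicity in each variable. In place of their dualities we use an even potential with the same periods. The main new step is Lemma \ref{Lem5.2}, a concavity property of that potential, which locates the failure of monotonicity in $r$.

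Section \ref{sec:2} introduces $\Theta$, and Section \ref{sec:3} computes its limits. Sections \ref{sec:4} and \ref{sec:5} treat its dependence on $\lambda$ and on $r$. Section \ref{sec:6} applies these results to stability and to the comparison of perimeters. The theorems are proved in Section \ref{sec:7}, and Appendix \ref{app} contains one computation.

\section{The period function}\label{sec:2}

Parametrize a solution by the angle $\theta$ of $\nu$. Its support function $u=\kappa-\lambda$ satisfies $u_{\theta\theta}+u=1/\kappa$, that is,
\begin{equation}\label{2.1}
\kappa_{\theta\theta}+V'(\kappa)=0,\qquad V(\kappa)=\tfrac12\kappa^2-\lambda\kappa-\log\kappa .
\end{equation}
Conversely, each positive solution of \eqref{2.1} gives the curve $x=u\nu+u_\theta T$. The potential $V$ is strictly convex, tends to infinity at $0$ and $\infty$, and has its minimum at $\kappa_0=1/R_\lambda$. So every solution is periodic and has a first integral
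\[
\tfrac12\kappa_\theta^2+V(\kappa)=V(\kappa_0)+E,\qquad E\ge0 .
\]
From $|x|^2=u^2+u_\theta^2$ we obtain
\begin{equation}\label{2.2}
\kappa e^{-|x|^2/2}=c:=c_0e^{-E},\qquad c_0=e^{-R_\lambda^2/2}/R_\lambda .
\end{equation}
In particular $\kappa$ and $|x|$ have the same extremal points.

For $E>0$ let $\kappa_-<\kappa_+$ be the extreme values of $\kappa$, and set
\[
r=\frac{\kappa_+}{\kappa_-}=e^{2\ell},\qquad m=\kappa_+\kappa_-,\qquad w=\frac{\kappa_+-\kappa_-}2=\sqrt m\sinh\ell .
\]
For fixed $\lambda$, each of $r,\ell,w$ has positive derivative in $E$ and can be used as a parameter. The relation $V(\kappa_+)=V(\kappa_-)$ reads
\begin{equation}\label{2.3}
\lambda=\sqrt m\cosh\ell-\frac{\ell}{\sqrt m\sinh\ell}=w\coth\ell-\frac\ell w .
\end{equation}
The total curvature between consecutive extrema is
\begin{equation}\label{2.4}
\Theta(\lambda,r)=\int_{\kappa_-}^{\kappa_+}\frac{d\kappa}{|\kappa_\theta|}
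=\int_{e^{-\ell}}^{e^{\ell}}\frac{d\xi}{\sqrt{(e^\ell-\xi)(\xi-e^{-\ell})+\frac2m b_\ell(\xi)}} .
\end{equation}
Here $\kappa=\sqrt m\,\xi$, and $b_\ell(\xi)>0$ is the difference between $\log\xi$ and its affine interpolant at $e^{\pm\ell}$.

The period of a potential well depends only on its width at each height \cite[\S12]{LL}. Accordingly, write $E=U(w)$. By the Morse lemma, $U$ extends to a smooth even function. The solution with $w=a$ has
\begin{equation}\label{2.5}
\Theta=\sqrt2\int_0^a\frac{dw}{\sqrt{U(a)-U(w)}} .
\end{equation}
Put $f=U'$ and $F_\pm=\pm V'(\kappa_\pm)>0$. Since $d\kappa_\pm/dE=\pm1/F_\pm$,
\begin{equation}\label{2.6}
\frac2f=\frac1{F_+}+\frac1{F_-} .
\end{equation}
By \eqref{2.3},
\begin{equation}\label{2.7}
F_\pm=\frac wm\,(M\mp\delta),\qquad M=1+m,\qquad \delta=\coth\ell-\frac{\ell}{\sinh^2\ell} .
\end{equation}
We have $0<\delta<\tanh\ell$, so positive numbers $\eta,\zeta$ are defined by
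\begin{equation}\label{2.8}
\tanh\eta=\delta/M,\qquad \zeta=\ell-\eta .
\end{equation}
The first two derivatives of $f$ are computed in Appendix \ref{app}:
\begin{align}
1-\frac{wf'}f&=\frac{2\big(\sinh\zeta\sinh(\eta-\zeta)-m\sinh2\eta\sinh\eta\big)}{M\cosh\eta},\label{2.9}\\
\frac{w^2f''}f&=\frac{2M\sinh(\zeta+\eta)\sinh(3\zeta-\eta)-3(\sinh2\zeta-m\sinh2\eta)^2}{M^2\cosh^2\eta}.\label{2.10}
\end{align}

\section{Limiting values and asymptotic behaviors}\label{sec:3}

The limits of $\Theta$ in the next statement go back to \cite{Cha17}.

\begin{thm}\label{Thm3.1}
We have $f/w\to1+R_\lambda^2$ as $w\to0$, and
\begin{align}
1-\frac{wf'}f&=\frac{2(1-9m)}{9M^2}\,\ell^2+O(\ell^4), && w\to0,\label{3.1}\\
\frac fw&=4-\frac{2\lambda}w-\frac1{w^2}+o(w^{-2}), && w\to\infty.\label{3.2}
\end{align}
Moreover,
\[
\lim_{r\to1}\Theta(\lambda,r)=\Theta_0(\lambda),\qquad \lim_{r\to\infty}\Theta(\lambda,r)=\frac\pi2 .
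\]
\end{thm}

\begin{proof}
As $w\to0$ we have $m\to R_\lambda^{-2}$ and $\delta=\frac23\ell+O(\ell^3)$. The limit of $f/w$ follows from \eqref{2.6} and \eqref{2.7}. Inserting $\eta=\frac{2\ell}{3M}+O(\ell^3)$ in \eqref{2.9} gives \eqref{3.1}.

As $w\to\infty$ we have $-\log\kappa_-\sim\kappa_+^2/2$, so $\kappa_-$ and $1/F_-$ are exponentially small. Hence
\[
f=2F_++o(w^{-1})=4w-2\lambda-w^{-1}+o(w^{-1}).
\]

Finally, let $\omega=f/w$. By \eqref{2.6} and \eqref{2.7}, $\omega\ge1$, and \eqref{2.5} can be written as
\[
\Theta=\sqrt2\int_0^1\Big(\int_\sigma^1\omega(at)\,t\,dt\Big)^{-1/2}d\sigma .
\]
By dominated convergence, $\Theta$ tends to $\pi/\sqrt{\omega(0)}$ as $a\to0$ and to $\pi/\sqrt{\omega(\infty)}$ as $a\to\infty$.
\end{proof}

\section{Monotonicity in $\lambda$}\label{sec:4}

\begin{thm}\label{Thm4.1}
Fix $r>1$. Then $\Theta(\lambda,r)<\pi$, and $\Theta(\lambda,r)$ is strictly increasing in $\lambda$. The quantity $m\,(\pi^2\Theta^{-2}-1)$ is nondecreasing in $\lambda$.
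\end{thm}

\begin{proof}
By \eqref{2.3}, $m$ increases with $\lambda$. The last integral in \eqref{2.4} is strictly decreasing in $1/m$ and equals $\pi$ at $1/m=0$. This proves the first two claims.

By the reverse Minkowski inequality, the functional $g\mapsto(\int g^{-1/2})^{-2}$ is concave on positive functions. So $\pi^2\Theta^{-2}-1$ is a concave function of $1/m$ that vanishes at $0$. Its quotient by $1/m$ is therefore nonincreasing in $1/m$.
\end{proof}

\section{Monotonicity in $r$}\label{sec:5}

We begin with a bound for the function $\delta$ in \eqref{2.7}.

\begin{lem}\label{Lem5.1}
If $\ell=\eta+\zeta$ and $0<\frac12\tanh\eta\le\tanh\zeta\le\tanh\eta$, then
\[
\delta(\ell)\le\tfrac23(\tanh\eta+\tanh\zeta).
\]
\end{lem}

\begin{proof}
For fixed $\ell$, the right side and the ratio $\tanh\zeta/\tanh\eta$ both increase with $\zeta\in(0,\ell/2]$. So we may assume $\tanh\eta=t$ and $\tanh\zeta=t/2$. The claim $\delta\le t$ then becomes $\ell\ge\sinh\ell\cosh\ell-t\sinh^2\ell$, that is,
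\[
\artanh t+\artanh\frac t2\ge\frac{3t/2}{1-t^2/4} .
\]
Comparing the coefficients of $t^{2j+1}$ reduces this to $2^{2j+1}+1\ge3(2j+1)$, which holds for all $j\ge0$.
\end{proof}

\begin{lem}\label{Lem5.2}
For every $\lambda$, if $wf'(w)\le f(w)$ at some $w>0$, then $f''(w)<0$.
\end{lem}

\begin{proof}
By \eqref{2.9} the hypothesis forces $\zeta<\eta$. Put $\tau=\tanh^2\eta$ and $q=\tanh\zeta/\tanh\eta$, which both lie in $(0,1)$. The hypothesis becomes
\[
m\le m_1:=\frac{q(1-q)(1-\tau)}{2(1-q^2\tau)} .
\]
Multiply the numerator in \eqref{2.10} by $(1-\tau)^2(1-q^2\tau)^2/(2\tau)$. This shows that $f''$ has the sign of $S(m)$, where
\begin{gather*}
S(z)=(1+z)(1+q)(1-\tau)B-6L(z)^2,\\
B=3q-1-q^2(3-q)\tau,\qquad L(z)=q(1-\tau)-z(1-q^2\tau).
\end{gather*}
The function $L$ is decreasing and $L(m_1)=\frac12q(1+q)(1-\tau)>0$. If $B\le0$, then $S(m)<0$. Assume $B>0$, so that $S$ is increasing on $[0,m_1]$. Expanding gives
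\begin{gather*}
S(m_1)=\frac{(1+q)^2(1-\tau)}{2(1-q^2\tau)}\Big[(1-\tau)K-2\tau(1-q)^4\Big],\\
K=(2-3q)(2q-1)-\tau q^3(3-4q).
\end{gather*}
If $K\le0$, then $S(m)\le S(m_1)<0$.

Suppose that $K>0$. This is impossible for $q\le\frac12$ and for $\frac23\le q\le\frac34$, where both terms of $K$ are nonpositive. It is impossible for $q>\frac34$, because then
\[
K\le(2-3q)(2q-1)+q(4q-3)=-2(1-q)^2 .
\]
Hence $\frac12<q<\frac23$. Since $q^2\ge2q-1>0$, the inequality $K>0$ implies
\[
D:=2-3q-\tau q(3-4q)>0 .
\]
Lemma \ref{Lem5.1} and \eqref{2.8} give $M\le\frac23(1+q)$, that is, $m\le m_2:=\frac13(2q-1)$. Also
\[
m_1-m_2=\frac{(1+q)D}{6(1-q^2\tau)}>0 .
\]
Using $L(m_2)=\frac13(1+q)\big(1-q(3-2q)\tau\big)$, we conclude that
\[
S(m)\le S(m_2)=-\tfrac23(1+q)^2\Big[D\big(1-q(2-q)\tau\big)+\tau(1-q)^2(2q-1)\Big]<0 .\qedhere
\]
\end{proof}

\begin{thm}\label{Thm5.3}
The function $r\mapsto\Theta(\lambda,r)$ behaves as follows on $(1,\infty)$.
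\begin{enumerate}
\item[(i)] If $\lambda\ge0$, then $\partial_r\Theta<0$.
\item[(ii)] If $-\frac83<\lambda<0$, then $\partial_r\Theta$ has exactly one zero, where it changes from negative to positive.
\item[(iii)] If $\lambda\le-\frac83$, then $\partial_r\Theta>0$, and $f/w$ is decreasing in $w$.
\end{enumerate}
In particular, $\partial_r\Theta\ge0$ implies $\lambda<0$ and $\Theta<\frac\pi2$.
\end{thm}

\begin{proof}
Let $g=2U-wf$. Then $g(0)=0$, $g'=f-wf'=-w^2(f/w)'$ and $g''=-wf''$. By Lemma \ref{Lem5.2}, $g''>0$ wherever $g'\ge0$. Hence there is $w_*\in[0,\infty]$ such that $g'<0$ on $(0,w_*)$, while $g'$ is positive and increasing on $(w_*,\infty)$.

We first locate $w_*$. If $\lambda\ge0$, then $f/w$ tends to $4$ from below by \eqref{3.2}. It cannot be eventually decreasing, so $w_*=\infty$. If $\lambda<0$, then $f/w$ tends to $4$ from above, so $w_*<\infty$. The value $\lambda=-\frac83$ corresponds to $R_\lambda=3$. By \eqref{3.1}, $w_*>0$ for $\lambda>-\frac83$ and $w_*=0$ for $\lambda<-\frac83$. At $\lambda=-\frac83$ we have $g'\ge0$ by continuity, so again $w_*=0$.

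Next we differentiate \eqref{2.5}, as in the time-map method of Smoller and Wasserman \cite{SW81}. Substitute $w=a\sigma$ and write $\Delta h=h(a)-h(a\sigma)$ for any function $h$. Since $a\,\partial_a\Delta U=2\Delta U-\Delta g$, we get
\begin{align}
\Theta_a&=\frac1{\sqrt2}\int_0^1\frac{\Delta g}{(\Delta U)^{3/2}}\,d\sigma,\label{5.1}\\
a\Theta_{aa}+3\Theta_a&=\frac1{\sqrt2}\int_0^1\Big(\frac{\Delta(wg')}{(\Delta U)^{3/2}}+\frac32\,\frac{(\Delta g)^2}{(\Delta U)^{5/2}}\Big)d\sigma .\label{5.2}
\end{align}
By \eqref{5.1}, $\Theta_a<0$ for $0<a\le w_*$, and $\Theta_a>0$ for all $a$ if $w_*=0$. This proves (i) and (iii).

Let $0<w_*<\infty$. For $a>w_*$ we have $\Delta(wg')>0$, so $a^3\Theta_a$ is strictly increasing there by \eqref{5.2}. Also $g\to\infty$. As soon as $g(a)>0$ we have $\Delta g>0$, and so $\Theta_a>0$. This proves (ii). The last assertion follows because $\Theta\to\frac\pi2$ as $r\to\infty$.
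\end{proof}

Define $\Theta_*(\lambda)=\inf_r\Theta(\lambda,r)$. By Theorem \ref{Thm4.1}, the limits in Theorem \ref{Thm3.1} are locally uniform in $\lambda$, so $\Theta_*$ is continuous. By Theorem \ref{Thm5.3},
\begin{equation}\label{5.3}
\Theta_*(-\tfrac83)=\frac{\pi}{\sqrt{10}},\qquad \Theta_*(\lambda)=\frac\pi2\quad\text{for }\lambda\ge0 .
\end{equation}
For $-\frac83<\lambda<0$ the infimum is attained, so $\Theta_*$ is strictly increasing there by Theorem \ref{Thm4.1}.

\section{Stability and comparison of perimeters}\label{sec:6}

We use the following standard facts; see \cite{Mor03,RCBM08} and, for the free boundary, \cite{CR14}. Minimizers in $S_\alpha$ exist for every mass. Away from the vertex, the relative boundary of a minimizer is a smooth properly embedded curve that meets the sides orthogonally. It satisfies \eqref{1.1} with respect to the outer normal, for one constant $\lambda$. It is also stable, which means that
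\begin{equation}\label{6.1}
Q(\varphi)=\int\big(\varphi_s^2-(1+\kappa^2)\varphi^2\big)e^{-|x|^2/2}ds\ge0
\end{equation}
for every Lipschitz $\varphi$ of weighted mean zero with compact support away from the vertex.

\begin{lem}\label{Lem6.1}
The relative boundary of a minimizer is one of the following:
\begin{enumerate}
\item[(a)] a centred circular arc;
\item[(b)] a half-line orthogonal to one side, and then $\alpha\ge\frac\pi2$;
\item[(c)] an arc of a rounded polygon with $\Theta=\alpha$ and $\partial_r\Theta\ge0$, and then $\lambda<0$ and $\alpha<\frac\pi2$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The vertex.} Each bounded component is closed or has its ends on the sides or at the vertex. Its total absolute curvature is therefore at least $\min\{\alpha,\frac\pi2\}$. Since $|\kappa|\le|\lambda|+|x|$ and the perimeter is finite, only finitely many components come near the vertex. They are smooth up to their ends.

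Suppose that some of them end at the vertex. Since $\alpha<\pi$, the first or the last of these ends makes an angle less than $\frac\pi2$ with the adjacent side. Replace its initial piece of length $\varepsilon$ by the perpendicular to that side. This saves a fixed multiple of $\varepsilon$ in perimeter and changes the mass by $O(\varepsilon^2)$. The mass can be restored elsewhere at cost $O(\varepsilon^2)$, a contradiction. So the boundary avoids the vertex.

\emph{One component.} With two components, a locally constant $\varphi$ of mean zero, cut off near infinity, would violate \eqref{6.1}. So there is one component. If it is straight, we are in case (b).

Otherwise it is bounded, by \eqref{2.2}. If it were closed, or had both ends on one side, then it or its double would be a closed embedded solution not surrounding the origin. This is impossible, because such a solution is a centred circle or has $\Theta=\pi/k$ with $k\ge2$ by Theorem \ref{Thm4.1}, and so is a convex curve with rotational symmetry about the origin.

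Hence the curve joins the two sides. Together with two segments it bounds a region with exterior angles $\frac\pi2,\frac\pi2,\pi-\alpha$, so its total curvature is $\alpha$. It is thus given by a solution of \eqref{2.1} on $[0,\alpha]$ with $\kappa_\theta=0$ at both ends. Either we are in case (a), or $\alpha=j\Theta$ for an integer $j\ge1$.

\emph{Stability.} By \eqref{2.2},
\begin{equation}\label{6.2}
Q(\varphi)=c\int_0^\alpha\big(\varphi_\theta^2-V''(\kappa)\varphi^2\big)d\theta .
\end{equation}
Suppose $j\ge2$. The restrictions of $\kappa_\theta$ to $[0,\Theta]$ and $[\Theta,2\Theta]$ each have one sign, and $Q$ vanishes on their span. A combination $\varphi$ with mean zero and nonzero coefficients then minimizes $Q$ among functions of mean zero. So it satisfies the natural boundary condition $\varphi_\theta(0)=0$. This contradicts $\kappa_{\theta\theta}(0)\ne0$.

Thus $j=1$. After a reflection, $\kappa(0)=\kappa_-$. The function $\psi=\partial\kappa/\partial E$ solves $\psi_{\theta\theta}+V''(\kappa)\psi=0$, and
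\[
\psi(0)=-\frac1{F_-},\quad \psi_\theta(0)=0,\quad \psi(\Theta)=\frac1{F_+},\quad \psi_\theta(\Theta)=F_+\,\partial_E\Theta .
\]
Let $\psi_1$ be the part of $\psi$ before its first zero, and $\psi_2$ the part after its last zero. Then $Q(\psi_1)=0$ and $Q(\psi_2)=c\,\partial_E\Theta$. Applying \eqref{6.1} to a combination of mean zero gives $\partial_E\Theta\ge0$. Theorem \ref{Thm5.3} completes the proof.
\end{proof}

Put $\rho_\alpha=\sqrt{\pi^2/\alpha^2-1}$. By \eqref{6.2} with $\varphi=\cos(\pi\theta/\alpha)$, a circular arc of radius greater than $\rho_\alpha$ is unstable. In narrow sectors, rounded polygons compete only with these unstable arcs.

\begin{lem}\label{Lem6.2}
Let $\alpha\le\frac\pi4$, and take an arc of a rounded polygon with $\Theta=\alpha$. Let $P$ be its weighted length, and let $v=\alpha e^{-\rho^2/2}$ be the mass of the part of $S_\alpha$ outside it. If $P\le\rho v$, then $\rho>\rho_\alpha$.
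\end{lem}

\begin{proof}
Since $\frac\pi4<\pi/\sqrt{10}$, we have $\lambda\le-\frac83$ by \eqref{5.3} and the monotonicity of $\Theta_*$. So $\Theta$ increases with $E$, and $\Theta_0<\alpha$. This means $R_\lambda>\rho_\alpha\ge\sqrt{15}$. Put
\[
\epsilon=1-\rho_\alpha/R_\lambda\in(0,1),\qquad z=\min\{E,1\}.
\]

\emph{Step 1: $\epsilon\ge z/97$.} Let $h=\ell\coth\ell$ and $X=\ell/w$. By \eqref{2.3}, $X-h/X=-\lambda$. Regard $X$ as a function of $h\ge1$. Then $X(1)=R_\lambda$ and
\[
\frac{d\log X}{dh}=\frac1{X^2+h}.
\]
Let $\bar X\le X$ and $\bar m$ be the corresponding quantities for the parameter $-\frac83$ and the same $\ell$. Thus $\bar X(1)=3$ and $\bar m/m=X^2/\bar X^2$. Theorem \ref{Thm4.1} and \eqref{5.3} give $m\rho_\alpha^2\le9\bar m$, that is, $\rho_\alpha\le3X/\bar X$. Hence
\[
\log\frac{R_\lambda}{\rho_\alpha}\ge\int_1^h\Big(\frac1{\bar X(t)^2+t}-\frac1{X(t)^2+t}\Big)dt\ge\frac1{48}\min\Big\{h-1,\frac12\Big\}.
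\]
Here we used that the integrand is nonnegative, that $X^2+t>16$, and that $\bar X<3.2$, hence $\bar X^2+t<12$, for $t\le\frac32$.

Since $f/w$ is decreasing and $w=\ell/X\le\ell/R_\lambda$,
\[
E\le\tfrac12(1+R_\lambda^2)w^2\le\tfrac8{15}\ell^2 .
\]
So $\ell^2\ge\frac{15}8z$. The function $\ell\coth\ell$ is increasing and is at least $1+\ell^2/3-\ell^4/45$. Therefore $h-1\ge\frac58z-\frac5{64}z^2\ge\frac z2$. It follows that $\epsilon\ge1-e^{-z/96}\ge z/97$.

\emph{Step 2: a lower bound for $J=P+\lambda v$.} As $u=\kappa-\lambda>0$, the arc is a polar graph $|x|=\varrho(\phi)$ over an interval of length $\Theta$, and
\[
J=\int_0^\Theta e^{-\varrho^2/2}\Big(\sqrt{\varrho^2+\varrho_\phi^2}+\lambda\Big)d\phi .
\]
Equation \eqref{1.1} is the Euler--Lagrange equation of this integral. At both ends $\varrho_\phi=0$, and there the integrand equals $\kappa e^{-|x|^2/2}=c$. Varying $E$ with $\lambda$ fixed, we get $dJ=c\,d\Theta$, and $J=c_0\Theta_0$ at $E=0$. Since $\Theta$ increases and $c$ decreases with $E$,
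\[
\frac J\alpha\ge\frac{c_0\Theta_0+c(\alpha-\Theta_0)}\alpha=c_0\Big[1-\Big(1-\frac{\Theta_0}\alpha\Big)(1-e^{-E})\Big]\ge c_0(1-\epsilon z)>0 .
\]
We used $\Theta_0/\alpha=\sqrt{(1+\rho_\alpha^2)/(1+R_\lambda^2)}\ge1-\epsilon$.

\emph{Step 3: comparison with circles.} Let $Y(t)=e^{-t^2/2}(t+\lambda)$. This function increases on $(0,R_\lambda]$, and $Y(R_\lambda)=c_0$. With $\xi=R_\lambda^2\epsilon$,
\[
Y(\rho_\alpha)=c_0(1-\xi)e^{\xi-\xi\epsilon/2}.
\]
If $\xi\ge1$, this is at most $0$. If $\xi<1$, it is at most $c_0(1-\xi)e^\xi\le c_0(1-\xi^2/2)$, and Step 1 gives
\[
\frac{\xi^2}2\ge\frac{225}2\cdot\frac{\epsilon z}{97}>\epsilon z .
\]
In both cases $J>\alpha Y(\rho_\alpha)$. If $P\le\rho v$, then $\alpha Y(\rho)\ge J>\alpha Y(\rho_\alpha)$, which forces $\rho>\rho_\alpha$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:7}

\begin{proof}[Proof of Theorem \ref{Thm1.3}]
A non-circular solution is determined up to rotation by $r$. It closes up with rotation index $n$ and $k$ maxima exactly when $\Theta(\lambda,r)=\pi n/k$. The number of such $r$ is given by Theorems \ref{Thm3.1} and \ref{Thm5.3}. The properties of $\Theta_*$ were established at the end of Section \ref{sec:5}.
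\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1.2}]
A closed curve with $\kappa>0$ is embedded exactly when its rotation index is $1$, and then it is convex. So we take $\beta=\pi/k$ in Theorem \ref{Thm1.3}. Since $\Theta<\pi$, we have $k\ge2$. The support function is even about each of its extrema, which gives the dihedral symmetry. Note that $\Theta_0$ increases with $\lambda$, that $\Theta_0(\lambda_k)=\pi/k$, and that $\lambda_4<-\frac83<\lambda_3$.

For $k=2$, a solution exists exactly when $\lambda<0$ and $\Theta_0>\frac\pi2$, and it is unique.

For $k\ge4$ we have $\pi/k<\pi/\sqrt{10}$. So only Case (3) of Theorem \ref{Thm1.3} can occur, and it gives one solution exactly when $\lambda<\lambda_k$.

For $k=3$, define $\lambda_*\in(-\frac83,0)$ by $\Theta_*(\lambda_*)=\frac\pi3$. Since $\Theta_*(\lambda_3)<\Theta_0(\lambda_3)=\frac\pi3$, we have $\lambda_*>\lambda_3$. The three subcases now follow from Theorem \ref{Thm1.3}.
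\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1.4}]
Two centred circular arcs cut off mass $\alpha y$; their radii are $R(y)$ and $R(1-y)$. The function $(1-y)^2R(1-y)^2-y^2R(y)^2$ vanishes at $0$ and $\frac12$, and its second derivative is $4\log\frac y{1-y}<0$ in between. So for $y<\frac12$ only the radius $R=R(y)$ can be minimizing.

Let $\alpha_c$ be the supremum of the angles for which this arc is minimizing. Instability gives the upper bound in \eqref{1.2}.

For the lower bound, let $\alpha\le\frac\pi4$ and $R\le\rho_\alpha$. Suppose that a minimizer is of type (c) in Lemma \ref{Lem6.1}. The mass outside its boundary is $\alpha y$ or $\alpha(1-y)$, so $\rho\le R\le\rho_\alpha$ in the notation of Lemma \ref{Lem6.2}. Minimality gives $P\le\rho v$, which contradicts that lemma. Hence the circular arc is the only minimizer, and \eqref{1.2} holds.

To compare different angles we rescale the polar angle, as in \cite{DHHT12}. For $\alpha'<\alpha$, stretching $S_{\alpha'}$ onto $S_\alpha$ preserves mass fractions. It multiplies the perimeter by a factor between $1$ and $\alpha/\alpha'$, and the factor $\alpha/\alpha'$ occurs only for boundaries made of centred circular arcs. Thus, if the circular arc is minimizing for $\alpha$, it is the only minimizer for every $\alpha'<\alpha$. This proves Case (1). The lower bound $1$ on the factor shows that every set of mass $\alpha_cy$ in $S_{\alpha_c}$ has perimeter at least $\alpha'yR$ for all $\alpha'<\alpha_c$. So the arc is still minimizing at $\alpha_c$. Cases (2) and (3) follow from Lemma \ref{Lem6.1}.

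Now let $\alpha\ge\frac\pi2$. A half-line orthogonal to a side, at distance $t$ from the vertex, cuts off mass $\sqrt{\pi/2}\,\Psi(t)$ and has weighted length $\sqrt{\pi/2}\,e^{-t^2/2}$. The length increases with the mass, so the best half-line is the one that cuts off $\alpha y$. Its length is $\alpha yH(t)$, where $H(t)=e^{-t^2/2}/\Psi(t)$.

A standard normal variable conditioned to exceed $t$ has mean $H$ and variance $1-H(H-t)$. Hence $H'=H(H-t)\in(0,1)$. Since $H(0)=\sqrt{2/\pi}<R$, the number $d$ with $H(d)=R$ exists and is positive. By Lemma \ref{Lem6.1}, the circular arc is minimizing exactly when $R\le H(t)$, that is, when $\alpha\le\hat\alpha$. Finally,
\[
\log\hat\alpha=\log\Psi(d)+\tfrac12H(d)^2+\text{const}
\]
has derivative $H(H'-1)<0$ in $d$, and $d$ decreases with $y$. So $\hat\alpha$ increases with $y$. In particular $\hat\alpha\le\hat\alpha(\frac12)<\pi$, and the assertions about $\alpha_c$ follow.
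\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1.5}]
Any two adjacent sectors of angle $\pi/k$ together contain the mass $2\pi y/k$ of $\Omega$. By continuity, the plane can be divided into $2k$ such sectors, each containing mass $\pi y/k$. So the weighted perimeter of $\Omega$ is at least $2k$ times the minimum in $S_{\pi/k}$. Reflecting a minimizer in $S_{\pi/k}$ shows that this bound is attained.

We have $\rho_{\pi/k}^2=k^2-1$. If $R^2\le k^2-1$, the preceding proof shows that the circular arc is the only minimizer in $S_{\pi/k}$. Equality also requires that $\Omega$ have no perimeter on the dividing rays, so $\Omega$ is bounded by a circle. If $R^2>k^2-1$, Case (2) of Theorem \ref{Thm1.4} applies.
\end{proof}

\appendix
\section{Proof of \eqref{2.9} and \eqref{2.10}}\label{app}

Let $G=1/F_++1/F_-=2/f$, and let a dot denote $d/dE$. Since $d/dw=f\,d/dE$,
\[
\frac{wf'}f=-\frac{2w\dot G}{G^2},\qquad \frac{f''}f=\frac{4(3\dot G^2-G\ddot G)}{G^4}.
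\]
Put $A_\pm=V''(\kappa_\pm)/F_\pm^2$. From $\dot\kappa_\pm=\pm1/F_\pm$ and $V'''=-2\kappa^{-3}$ we get
\[
\dot G=-\frac{A_+}{F_+}-\frac{A_-}{F_-},\qquad
\ddot G=\frac{3A_+^2}{F_+}+\frac{3A_-^2}{F_-}+\frac2{\kappa_+^3F_+^4}-\frac2{\kappa_-^3F_-^4}.
\]
Therefore
\[
3\dot G^2-G\ddot G=2G\Big(\frac1{\kappa_-^3F_-^4}-\frac1{\kappa_+^3F_+^4}\Big)-\frac{3(A_--A_+)^2}{F_+F_-}.
\]
By \eqref{2.7} and \eqref{2.8}, $F_\pm=Fe^{\mp\eta}$ with $F=\dfrac{wM}{m\cosh\eta}$. Also $\kappa_\pm=\sqrt m\,e^{\pm\ell}$ and $V''=1+\kappa^{-2}$. Hence
\[
G=\frac{2\cosh\eta}F,\qquad A_\pm=\frac{me^{\pm2\eta}+e^{\mp2\zeta}}{mF^2}.
\]
Substituting, we find
\[
\frac{wf'}f=\frac{m\cosh3\eta+\cosh(2\zeta-\eta)}{M\cosh\eta}.
\]
This gives \eqref{2.9}, because
\begin{align*}
\cosh3\eta-\cosh\eta&=2\sinh2\eta\sinh\eta,\\
\cosh\eta-\cosh(2\zeta-\eta)&=2\sinh\zeta\sinh(\eta-\zeta).
\end{align*}
Likewise, using $\sqrt m\,F\cosh\eta=M\sinh\ell$,
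\[
3\dot G^2-G\ddot G=\frac4{m^2F^6}\Big[2M\sinh\ell\,\sinh(3\ell-4\eta)-3(\sinh2\zeta-m\sinh2\eta)^2\Big].
\]
Since $\ell=\zeta+\eta$, this gives \eqref{2.10}.

\end{document}
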